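\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Pf}{{\rm Pf}}
\newcommand{\mat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\renewcommand{\labelenumi}{\alph{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

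\begin{document}

\title{Paramodular groups and Gritsenko's lift in higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift Jacobi cusp forms of any index $N$ to cusp forms of any even degree $2n$ for the paramodular group of type $(1,\dots,1,N,\dots,N)$, with $n$ entries equal to $N$. The Fourier coefficients of discriminant prime to $N$ are given by a formula which is Gritsenko's for $n=1$ and that of Ikeda and Kohnen for $N=1$. In particular, every elliptic newform of level $N$ and sign $(-1)^n$ has a nonzero lift of paramodular level $N$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
Gritsenko's lift \cite{gritsenko} attaches to a Jacobi cusp form of index $N$ a Siegel cusp form of degree $2$ for the paramodular group of level $N$. It works for every $N$ and is the basic source of explicit paramodular forms. Gritsenko used it to construct canonical differential forms on moduli spaces of polarized abelian surfaces \cite{gritsenko_irr}, and the computations of Poor and Yuen \cite{poor_yuen} start from it. Its representation theory has been worked out by Roberts and Schmidt \cite{roberts_schmidt,schmidt}.

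In higher degree a corresponding result is available for level $1$. Ikeda \cite{ikeda} lifted elliptic eigenforms to the full modular group of any even degree, and Kohnen \cite{kohnen} wrote this lift as a linear map. Ikeda and Yamana \cite{ikeda_yamana} extended the construction to Hilbert cusp forms without supercuspidal local components, the local components of the lift being contained in degenerate principal series. More general automorphic representations of this type occur in Arthur's classification \cite{arthur}, but the classification does not tell us for which arithmetic groups they contain modular forms. The absence of a lift to paramodular groups of degree greater than $2$ is noted in \cite{bsp}, and to our knowledge none has been constructed since, even for prime level.

We construct such a lift for all even degrees $2n$ and all levels $N$. The group is the paramodular group of matrix level $\diag(1_n,N1_n)$. A Fourier index $T$ of this group has, besides its discriminant $D_T$, a Pfaffian invariant $r_T$ modulo $2N$. Given a Jacobi cusp form of weight $k+1$ and index $N$ with coefficients $c(D,r)$, holomorphic for odd $n$ and skew-holomorphic for even $n$, we obtain a paramodular cusp form of weight $k+n$ with coefficients
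\begin{equation*}
a(T)=\sum_{a}a^{k-1}\kappa(a;T)\,c\Bigl(\frac{D_T}{a^2},\frac{r_T}{a}\Bigr)\qquad (D_T \text{ prime to } N).
\end{equation*}
Here $a$ runs over the divisors of the conductor of $D_T$ and the $\kappa(a;T)$ are the numbers occurring in Kohnen's formula; for $k=1$ we exclude unary theta series. We determine the kernel of the lift, which contains no newform, and the standard $L$-function of the image of an eigenform. The main point is that the level of the lift is $N$ itself, however large the prime powers in $N$ may be. The proof does not use the trace formula.

Section \ref{sec2} introduces the group and the invariant $r_T$. In Section \ref{sec3} we write a Jacobi form in terms of vectors in representations of the local metaplectic groups. This divides the primes into two kinds. For a newform of index $N$ the primes of the second kind are those whose square divides $N$.

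At the primes of the first kind we define in Section \ref{sec4} local Fourier coefficients by means of representation densities of lattice chains. These are the local counterparts of the paramodular theta series of B\"ocherer and Schulze-Pillot \cite{bsp}. The reduction to Fourier--Jacobi coefficients of corank one and the interpolation in the Satake parameter are ideas of Ikeda \cite{ikeda}, developed locally in \cite{ikeda_yamana}.

At the primes of the second kind we have no such formula. In Section \ref{sec5} we therefore write down only a part of the Fourier expansion, supported on matrices which locally split off $n-1$ hyperbolic planes. This truncated series is already a modular form, though for too small a group. Section \ref{sec6} contains the main step. We show by a computation in a finite group that a suitable combination of translates of the truncated series is paramodular and still has the prescribed coefficients. Section \ref{sec7} deals with cuspidality, Hecke eigenvalues and nonvanishing.

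Some questions remain open. We do not have a closed formula for the coefficients whose discriminant is divisible by a prime of the second kind. We also do not prove that the lift of a newform is determined by its Hecke eigenvalues, or that these do not occur at a smaller level.

\section{The paramodular group and its Fourier indices}\label{sec2}
We fix positive integers $n,k,N$ and put $m=2n$, $\epsilon=(-1)^n$. We write $Sp_m\subseteq GL_{2m}$ for the symplectic group, $T[U]={}^tUTU$, $e(z)=\exp(2\pi iz)$, and $\HH$ for the hyperbolic plane.

\begin{definition}
Let $e_1,\dots,e_n,e'_1,\dots,e'_n,f_1,\dots,f_n,f'_1,\dots,f'_n$ be the standard symplectic basis of $\Q^{2m}$ and put $g_j=Nf'_j$. Let $\Lambda_0$ be the lattice spanned by the $e_i,f_i$, let $\Lambda_1$ be the lattice spanned by the $e'_j,g_j$, and put $\Lambda=\Lambda_0\perp\Lambda_1$.

We denote by $\Gamma_N$ the stabilizer of $\Lambda$ in $Sp_m(\Q)$ and by $K_p$ its closure in $Sp_m(\Q_p)$. The copies of $SL_2(\Z)$ acting on $\Z e_n+\Z f_n$ and on $\Z e'_n+\Z g_n$ are denoted by $\Delta_0$ and $\Delta_1$.
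\end{definition}

For $R=\Z$ or $\Z_p$ let $\cU(R)$ be the group of $U\in GL_m(R)$ whose upper right $n\times n$ block is divisible by $N$, and let $\cU^1(R)$ be the subgroup of determinant $1$. We identify $U$ with the symplectic matrix $\diag(U,{}^tU^{-1})$.

By a theorem of Kappler (see \cite[Section 5]{bsp}) the group $\Gamma_N$ is generated by its translations and the matrix $\mat{0}{-\Omega^{-1}}{\Omega}{0}$, where $\Omega=\diag(1_n,N1_n)$. This matrix is a product of $\cU^1(\Z)$-conjugates of elements of $\Delta_0,\Delta_1$. Hence
\begin{equation}\label{generators}
\Gamma_N \text{ is generated by its translations, } \cU^1(\Z),\ \Delta_0 \text{ and } \Delta_1.
\end{equation}

\begin{definition}
A symmetric matrix $T$ is called admissible over $R$ if
\begin{equation*}
2T=\begin{pmatrix}2A&B\\ {}^tB&2NC\end{pmatrix}
\end{equation*}
with $A,C$ half integral and $B\in M_n(R)$. We put $D_T=\epsilon\det(2T)$ and write $T^*$ for the admissible matrix with $(C,{}^tB,A)$ in place of $(A,B,C)$. The upper left block of size $n-1$ of $B$ is denoted by $B'$.

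Choose $M\in M_m(R)$ with $M+{}^tM=2T$ whose last $n$ rows are divisible by $N$. We put
\begin{equation*}
r_T=\Pf(M-{}^tM)\in R/2NR,
\end{equation*}
where the Pfaffian is normalized by $\Pf\mat{0}{1_n}{-1_n}{0}=1$.
\end{definition}

The admissible matrices over $\Z$ are the Fourier indices for $\Gamma_N$. We view them as quadratic forms on the span of the $e_i,e'_j$. For $n=1$ they are the binary forms $[\alpha,\beta,N\gamma]$, and $r_T=\beta$. Modulo $N$ one always has $r_T\equiv\det B$ and $D_T\equiv(\det B)^2$.

\begin{lemma}\label{indices}
\begin{enumerate}
\item The class $r_T$ is independent of $M$. One has $r_{T[U]}=\det(U)r_T$ for $U\in\cU(R)$, and $D_{T^*}=D_T$, $r_{T^*}=r_T$.
\item Let $p\mid N$ and $R=\Z_p$. If $B$ is invertible, then $T\cong\HH^n$, and $D_T$ has a unique square root $\rho_T\equiv r_T\bmod 2N$.
\item Let $p\mid N$, $R=\Z_p$, and let $B'$ be invertible. Denote by $T_0$ the restriction of $T$ to the span of the $e_i,e'_i$ with $i<n$ and put $\rho=\rho_{T_0}$. Then there is a unique $U\in\cU^1(\Z_p)$ which only adds vectors of this span to $e_n,e'_n$ and satisfies
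\begin{equation}\label{splitting}
T[U]=T_0\perp[\alpha,\beta,N\gamma].
\end{equation}
One has $D_T=\rho^2(\beta^2-4N\alpha\gamma)$ and $r_T\equiv\rho\beta\bmod 2N$.
\item If $R=\Z$ and $D_T$ is prime to $N$, then $r_T^2\equiv D_T\bmod 4N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two choices of $M$ differ by an alternating matrix whose last $n$ rows and columns are divisible by $N$. Modulo $2N$ the matrix $M-{}^tM$ therefore changes only in its upper left block, and there by even entries. Each term of the Pfaffian which involves the upper left block also involves the lower right block, which is divisible by $N$. So $r_T$ is well defined. For $T[U]$ we can use ${}^tUMU$. If $M=\mat{A_0}{B}{0}{NC_0}$, we use $\mat{{}^tC_0}{{}^tB}{0}{N{}^tA_0}$ for $T^*$ and obtain the same Pfaffian and discriminant.

We prove b) and c) together by induction, with $\rho=1$ for $n=1$. In c) the form $T_0$ is unimodular, so we can project $e_n,e'_n$ to its orthogonal complement. The equations for the projection of $e'_n$ show, since $B'$ is invertible, that its coefficients at the $e_i$ are divisible by $N$. Hence $U\in\cU^1(\Z_p)$, and c) follows from a). In b) we may assume after a permutation that $B'$ is invertible. Then $\beta$ in \eqref{splitting} is a unit. By Hensel's lemma the binary form is hyperbolic and its discriminant has a root congruent to $\beta$ modulo $2N$. The root is unique because $2\beta\not\equiv0\bmod 2N$.

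Assertion d) follows from b) and from $D_T\equiv0,1\bmod 4$, $D_T\equiv r_T\bmod 2$.
\end{proof}

\section{Jacobi forms and their local components}\label{sec3}
We recall the adelic description of Jacobi forms, referring to \cite{gelbart,waldspurger} for the metaplectic group. Let $\tilde G_p$ be the metaplectic cover of $SL_2(\Q_p)$, let ${\bf n}(y)$ be its upper unipotent elements and $\psi$ the standard additive character. For $a\in\Q_p^\times$ let $\tilde K(a)$ be the inverse image of $\mat{a}{0}{0}{1}^{-1}SL_2(\Z_p)\mat{a}{0}{0}{1}$.

In the Weil representation of a quadratic space $(V,Q)$ the element ${\bf n}(y)$ acts on Schwartz functions by multiplication with $\psi(yQ(v))$. Scaling $Q$ by $a$ composes this representation with conjugation by $\mat a001$. We write $\omega$ for the Weil representation of $Q(v)=v^2$ and $\omega^-$ for its odd part.

An element $\tilde t$ over $\diag(t,t^{-1})$ acts in $\omega$ by $\xi(v)\mapsto\chi(\tilde t)\xi(tv)$ with a scalar $\chi(\tilde t)$. In any genuine representation we put $\delta_t=\chi(\tilde t)^{-1}\tilde t$; this gives an action of $\Q_p^\times$. For a representation $\sigma_p$ and $D\ne0$ let $\sigma_p(D)$ be the largest quotient on which ${\bf n}(y)$ acts by $\psi(yD)$, and let $v(D)$ be the image of a vector $v$ in it. The operator $\delta_t$ maps $\sigma_p(t^2D)$ onto $\sigma_p(D)$. If $v(D)=0$ for all $D\neq 0$, then $v$ is fixed by all ${\bf n}(y)$ and by an open subgroup, hence by $\tilde G_p$. In a genuine representation this forces $v=0$.

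Let $\cM$ be the space of functions $h$ on $\epsilon\Q_{>0}$ for which $\sum h(D)e(|D|\tau)$ is a cusp form of weight $k+\frac12$ for some congruence subgroup. For $k=1$ we require in addition that this form be orthogonal to the unary theta series. The metaplectic group of the finite adeles acts on $\cM$. For $\epsilon=-1$ we compose the usual action with conjugation by $\mat{-1}001$, so that in both cases ${\bf n}(y)$ multiplies $h(D)$ by $\psi(yD)$. The space $\cM$ is a direct sum of irreducible admissible unitary representations $\sigma=\otimes\sigma_p$. On each of these $h\mapsto h(D)$ induces a linear form $c_D$ on $\otimes\sigma_p(D)$. For rational $t>0$ the product of the $\delta_t$ over all primes acts by
\begin{equation}\label{globaltorus}
(\delta_th)(D)=t^{-k}h(t^2D).
\end{equation}

\begin{definition}
Let $S$ be a nondegenerate half integral matrix of size $2j-1$ over $\Z_p$ and put $a_S=2(-1)^j\det(2S)$. Let $\cS_S$ be the span of the characteristic functions $1_\mu$ of the cosets $\mu\in(2S)^{-1}\Z_p^{2j-1}/\Z_p^{2j-1}$. It is a $\tilde K(a_S)$-stable subspace of the Weil representation of $-a_SS$.

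A vector of index $S$ in $\sigma_p$ is a $\tilde K(a_S)$-homomorphism $\lambda:\cS_S\to\sigma_p$. We write $\lambda_\mu=\lambda(1_\mu)$.
\end{definition}

The symmetric matrices of size $2j$ extending $S$ are the
\begin{equation}\label{extension}
T=\begin{pmatrix}S&S\mu\\ {}^t\mu S&t+S[\mu]\end{pmatrix},\qquad\text{with } D_T=(-1)^j\det(2T)=a_St.
\end{equation}
The theta decomposition of Jacobi forms now takes the following shape. If $S$ is positive definite over $\Z$ and $h_\mu=\otimes_p\lambda_{p,\mu}\in\sigma$ with vectors $\lambda_p$ of index $S$, then
\begin{equation}\label{jacobi}
\sum_{T>0\text{ extending }S}h_\mu(D_T)e(\tr(TZ))
\end{equation}
is invariant in weight $k+j$ under the group $SL_2(\Z)$ acting on the additional variable.

For a scalar index $M$ we substitute $r=2M\mu$. Then $\cS_M\subseteq\omega$ is spanned by the characteristic functions $1_r$ of the $r+2M\Z_p$. A vector $\lambda$ of index $M$ satisfies
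\begin{equation}\label{units}
\delta_t\lambda_{tr}=\lambda_r\qquad(t\in\Z_p^\times),
\end{equation}
and $\lambda_r(D)=0$ unless $D\equiv r^2\bmod 4M$. Adding hyperbolic planes to $S$ does not change the module $\cS_S$.

\begin{definition}
We denote by $J_N$ the space of families $\phi=(h_r)_{r\bmod 2N}$ in $\cM$ for which $1_r\mapsto h_r$ is $\tilde K(4N)$-equivariant at every prime, and write $c(D,r)=h_r(D)$.
\end{definition}

\begin{remark}
\begin{enumerate}
\item For odd $n$ this is the space of Jacobi cusp forms of weight $k+1$ and index $N$ \cite{eichler_zagier}. For even $n$ it is the space of skew-holomorphic Jacobi cusp forms of this weight and index \cite{skoruppa}, up to complex conjugation of the coefficients and with unary theta series omitted.
\item In both cases one has the usual Hecke operators $T_p$ for $p\nmid N$ and the operators $U_l:J_N\to J_{Nl^2}$, $V_l:J_N\to J_{Nl}$ (see \cite[\S4]{eichler_zagier}, \cite{skoruppa}). The coefficients of $\phi|U_l$ are the $c(D/l^2,r/l)$. Those of $\phi|V_l$ are the sums of $a^kc(D/a^2,r/a)$ over the common divisors $a$ of $l$, $r$ and $(r^2-D)/4Nl$.
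\end{enumerate}
\end{remark}

The space $J_N$ is spanned by pure tensors $\phi=\otimes\lambda_p$, where the $\lambda_p$ are vectors of index $N$ in the components of an irreducible $\sigma\subseteq\cM$. Until the end of Section \ref{sec6} we fix such a $\phi\ne0$. We call $p$ \emph{of the first kind} if $\sigma_p$ has a nonzero vector of index $1$ or $p$, and \emph{of the second kind} otherwise. A prime of the second kind satisfies $p^2\mid N$.

For a vector $\lambda$ of index $M$ in $\sigma_p$ and $\alpha,\beta,\gamma\in\Z_p$ with $D=\beta^2-4M\alpha\gamma\ne0$ we put
\begin{equation*}
G_\lambda(\alpha,\beta,\gamma)=\sum_{p^j\mid(\alpha,\beta,\gamma)}(\delta_{p^{-j}}\lambda_{\beta/p^j})(D)\in\sigma_p(D).
\end{equation*}
This is the local factor of the coefficient in Gritsenko's lift.

\begin{lemma}\label{operators}
Let $\lambda$ be a vector of index $M$ in $\sigma_p$.
\begin{enumerate}
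\item For $\gamma\ne0$ there is a vector $\lambda|V_\gamma$ of index $M\gamma$ with $(\lambda|V_\gamma)_\beta(D)=G_\lambda(\alpha,\beta,\gamma)$ for all $\alpha,\beta$.
\item If $p^2\mid M$, then $(\lambda|u)_r=\delta_p\sum_s\lambda_s$, where $s$ runs over the classes modulo $2M$ with $s\equiv pr\bmod 2M/p$, defines a vector of index $M/p^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a) we tensor $\lambda$ with the $\lambda_q$ for $q\ne p$ and apply $V_l$ with $l=p^{v_p(\gamma)}$ to the resulting Jacobi form. By \eqref{globaltorus} and \eqref{units} this changes only the factor at $p$, and does so in the way stated. In b) we have $\lambda|u=\delta_p\circ\lambda\circ\delta_p^{-1}$, and $\delta_p$ conjugates $\tilde K(4M)$ into $\tilde K(4M/p^2)$.
\end{proof}

For $x\in\C^\times$ let $I(x)$ be the genuine principal series in which $(\delta_t\Phi)(1)=x^{v_p(t)}|t|^{1/2}\Phi(1)$. The Jacquet integral $j_D$ identifies $I(x)(D)$ with $\C$ and satisfies
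\begin{equation}\label{jacquet}
j_D(\delta_t\Phi)=x^{-v_p(t)}|t|^{1/2}j_{t^2D}(\Phi).
\end{equation}
The next lemma can also be extracted from the theory of types in \cite{gan_savin,takeda_wood}.

\begin{lemma}\label{firstkind}
If $p$ is of the first kind, then $\sigma_p\cong\omega^-$ or $\sigma_p$ is a quotient of some $I(x)$ with $|x|\le p^{1/2}$. For $p\nmid N$ the second alternative holds, and the vectors of index $1$ in $I(x)$ and in $\sigma_p$ form spaces of dimension $1$.
\end{lemma}
\begin{proof}
Let $\lambda\ne0$ have index $M\in\{1,p\}$. The operator $\delta_{-1}$ acts by a sign, so either all such vectors satisfy $\lambda_{-r}=\lambda_r$ or all satisfy $\lambda_{-r}=-\lambda_r$.

In the odd case we have $M=p$. The odd part of $\cS_p$ has a basis of functions $1_r-1_{-r}$ with units $r$. The ${\bf n}(y)\in\tilde K(4p)$ act on these by distinct characters and the $\delta_t$ permute them transitively up to sign, so the odd part is irreducible. It is not intertwined by $\diag(p^j,p^{-j})$ for $j>0$, since $r^2\not\equiv p^{2j}s^2\bmod 4p$. The representation compactly induced from it is therefore irreducible, and it is isomorphic to both $\sigma_p$ and $\omega^-$.

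In the even case assume first that $\sigma_p$ is supercuspidal. Then $v(D)=0$ for each vector $v$ once $v_p(D)$ is large. The vectors of index $M$ form a finite dimensional space, so we can choose $\lambda,r,D$ with $\lambda_r(D)\ne0$ and $v_p(D)$ maximal. By maximality only the terms with $j=2$ contribute to $(\lambda|V_{p^2}|u)_{pr}(p^2D)$. They are of the form $\delta_{1/p}(\lambda_s(D))$ with $s^2\equiv D\bmod4M$, that is, $s\equiv\pm r\bmod 2M$, and $s=r$ occurs. Their sum is nonzero, which contradicts maximality.

So $\sigma_p$ is a quotient of a principal series, and $\lambda$ can be lifted to it because $\tilde K(4M)$ is compact. By the Iwasawa decomposition the lift is determined by its values at $1$, which give a linear form on $\cS_M$. This form is invariant under the ${\bf n}(y)\in\tilde K(4M)$. Hence it vanishes on $1_r$ unless $r^2\equiv0\bmod 4M$, that is, unless $r=0$. Since $1_0$ is fixed by the $\delta_t$ with $t\in\Z_p^\times$, the principal series is some $I(x)$. The statement on dimensions follows as well. Finally, $I(x)$ has a unitary constituent only for $p^{-1/2}\le|x|\le p^{1/2}$ \cite{gelbart}.
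\end{proof}

\begin{lemma}\label{vanishing}
Let $p$ be of the second kind with $v_p(N)=2$ and let $\lambda$ have index $N$. If $p\mid\beta$ and $D=\beta^2-4N\alpha\gamma\ne0$, then
\begin{equation*}
\Sigma(\alpha,\beta,\gamma):=\sum_{y=0}^{p-1}G_\lambda\Bigl(\alpha,\ \beta+\frac{2N\alpha y}{p},\ \gamma+\frac{\beta y}{p}+\frac{N\alpha y^2}{p^2}\Bigr)=0.
\end{equation*}
\end{lemma}
\begin{proof}
Since $G_\lambda$ is symmetric in $\alpha$ and $\gamma$, the element $\delta_p\Sigma(\alpha,\beta,\gamma)$ is for $\alpha\neq0$ a value of the vector $\lambda|V_\alpha|u$ of index $N\alpha/p^2$. It vanishes if $v_p(\alpha)\le1$. It is now enough to show that for $p\mid\alpha$ the sum depends only on $\beta$ and $D$, since it then equals $\Sigma(p,\beta,\alpha\gamma/p)=0$.

If $p^2\nmid\beta$, the third argument is divisible by $p$ for exactly one $y$. The sum is then $p\lambda_\beta(D)+(\delta_{1/p}\lambda_r)(D)$, where $r\bmod 2N$ is determined by $r\equiv\beta/p\bmod 2p$ and $r^2\equiv D/p^2\bmod 4N$. If $p^2\mid\beta$, the sum is $p\lambda_\beta(D)$, with the additional term $\delta_{1/p}\Sigma(\alpha/p,\beta/p,\gamma/p)$ in case $p\mid\gamma$. This term is zero by induction on $v_p(D)$.
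\end{proof}

\section{Local densities of lattice chains}\label{sec4}
Let $p$ be any prime and $\ell\ge n$. We equip $L=\Z_p^\ell\times\Z_p^\ell$ with the form $Q(v',v'')={}^tv'v''$ and consider the $N$-modular sublattice $L'=\Z_p^\ell\times N\Z_p^\ell$. The chain consisting of $n$ copies of $L$ and $n$ copies of $L'$ is a local paramodular chain in the sense of \cite[Section 5]{bsp}. The Gram matrix maps $L^n\times (L')^n$ to the lattice $\cT$ of admissible matrices over $\Z_p$. In coordinates the tuple with matrix $g=\mat{X'}{Y'}{X''}{NY''}$ has
\begin{equation}\label{gram}
\begin{gathered}
2A={}^tX'X''+{}^tX''X',\qquad 2C={}^tY'Y''+{}^tY''Y',\\
B={}^tX''Y'+N\,{}^tX'Y''.
\end{gathered}
\end{equation}

\begin{definition}
For nondegenerate $T$ we denote by $b^{(\ell)}(T)$ the density at $T$ of the image of the Haar measure of $L^n\times(L')^n$, all lattices having volume $1$. For $\ell=n$ the number $w=\epsilon\det g$ is a square root of $D_T$, and we write $b^{(n)}(T,w)$ for the contribution of the tuples with given $w$.
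\end{definition}

\begin{lemma}\label{densities}
\begin{enumerate}
\item There is a polynomial $b_p(T,X)$ with $b^{(\ell)}(T)=b_p(T,p^{-\ell})$ for all $\ell$. With a constant $C_0$ depending only on $n,N$, its degree is at most $C_0(1+v_p(D_T))$ and its coefficients are bounded by $p^{C_0(1+v_p(D_T))}$.
\item Both $b_p(T,X)$ and $b^{(n)}(T,w)$ are invariant under $\cU^1(\Z_p)$ and under $T\mapsto T^*$.
\item If $p\mid N$ and $B$ is invertible, then $b_p(T,X)=\prod_{i=0}^{n-1}(1-p^iX)$ and $b^{(n)}(T,-\rho_T)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The density is constant on the $\cU(\Z_p)$-orbit of $T$. By Hensel's lemma this orbit contains $T+p^s\cT$ with $s=O(1+v_p(D_T))$. Fourier inversion on $\cT/p^s\cT$ expresses $b^{(\ell)}(T)$ as a sum, over the characters of this group, of roots of unity times Gauss integrals. Each Gauss integral is the $\ell$-th power of the one for $\ell=1$. The latter is the integral of a bicharacter of order dividing $p^s$, hence equal to $p^{-\nu}$ with $0\le\nu=O(s)$. This proves a).

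For b) we exchange $X'$ with $Y''$ and $X''$ with $Y'$. This replaces $T$ by $T^*$ and, for $\ell=n$, preserves $\det g$. The invariance under $\cU^1(\Z_p)$ is clear.

In c) the equation for $B$ forces $X''$ and $Y'$ to have rank $n$ modulo $p$. Given $X''$ of rank $n$, the equations \eqref{gram} modulo $p$ are successively surjective linear equations for $Y',X',Y''$. The Gram map is therefore smooth at all solutions, and the density is the proportion $\prod_{i<n}(1-p^{i-\ell})$ of matrices $X''$ of rank $n$. For $\ell=n$ we can compute $r_T$ with $M={}^tg\mat00{1_n}0g$ and find $r_T\equiv w\bmod 2N$.
\end{proof}

From now on $S$ denotes a nondegenerate matrix obtained from an admissible one by deleting the row and column of $e_n$. We parametrize the $T$ extending $S$ as in \eqref{extension}, with $e_n$ as the additional basis vector.

\begin{proposition}\label{slices}
For each $x\in\C^\times$ there is a vector $\Phi$ of index $S$ in $I(x)$, and there is a vector $\xi$ of index $S$ in $\omega$, such that
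\begin{equation*}
j_{D_T}(\Phi_\mu)=b_p(T,p^{-n-1/2}x),\qquad \xi_\mu(w)=|w|\,b^{(n)}(T,w)\quad(w^2=D_T)
\end{equation*}
for all nondegenerate admissible $T$ extending $S$.
\end{proposition}
\begin{proof}
Let $u\in L^{n-1}\times(L')^n$ have Gram matrix $S$, and put $\xi_{u,\mu}(v)=1_L(u\mu+v)$ for $v\in u^\perp$. The function $1_L=\sum_\mu1_\mu\otimes\xi_{u,\mu}$ is fixed by $SL_2(\Z_p)$ in the Weil representation of $S\perp u^\perp$, because $L$ is even unimodular. After scaling by $a_S$ this says that $(\xi_{u,\mu})_\mu$ is a vector of index $S$ in the Weil representation of $(u^\perp,a_SQ)$.

By Fubini's theorem $b^{(\ell)}(T)$ is, up to a factor depending only on $S$ and $\ell$, the integral over $u$ of the density at $D_T$ of the image of $\xi_{u,\mu}\,dv$ under $a_SQ$. This integral is a finite linear combination, since the $u$ fall into finitely many orbits under the isometry group of the pair $L,L'$.

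For $\ell=n$ the determinant $w$ identifies $(u^\perp,a_SQ)$ with $(\Q_p,w^2)$, and we obtain $\xi$. In general $(u^\perp,a_SQ)$ has the same dimension and discriminant as $\langle1\rangle\perp\HH^{\ell-n}$. Evaluation at $0$ therefore maps its Weil representation to $I(x)$ with $x=p^{n+1/2-\ell}$, and $j_D$ corresponds to a nonzero constant multiple of the density at $D$. So $\Phi$ exists for infinitely many $x$.

Restriction to $\tilde K(a_S)$ identifies the vectors of index $S$ in $I(x)$ with a finite dimensional space independent of $x$. The map $\Phi\mapsto(j_D(\Phi_\mu))_{D,\mu}$ on this space is injective for every $x$, and its entries are Laurent polynomials in $x$. The existence of $\Phi$ is thus equivalent to the vanishing of certain minors. These are Laurent polynomials with infinitely many zeros.
\end{proof}

For $p\nmid N$ the polynomial $b_p$ is the usual Siegel series, and we recall the following facts from \cite{katsurada,ikeda,kohnen}. Write $D=D_T=dp^{2j}$ with $d$ a fundamental discriminant over $\Z_p$, and let $\chi=\bigl(\frac dp\bigr)$. Then
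\begin{equation*}
\begin{gathered}
b_p(T,p^{-n-1/2}x)=\gamma_D(x)x^j\tilde F_p(T,x),\\
\gamma_D(x)=\frac{1-p^{-n-1/2}x}{1-\chi p^{-1/2}x}\prod_{i=1}^n(1-p^{1-2i}x^2).
\end{gathered}
\end{equation*}
Here $\tilde F_p(T,x)=\tilde F_p(T,x^{-1})$ is a Laurent polynomial with leading term $x^j$. If $T$ is the orthogonal sum of $\HH^{n-1}$ and a primitive binary form, it equals
\begin{equation*}
\Psi_j(x)=\sum_{i=0}^jx^{j-2i}-\chi p^{-1/2}\sum_{i=0}^{j-1}x^{j-1-2i}.
\end{equation*}
Kohnen's numbers are determined by $\tilde F_p(T,x)=\sum_{i=0}^jp^{-i/2}\kappa(p^i;T)\Psi_{j-i}(x)$ and by multiplicativity in the first argument. In particular $\kappa(1;T)=1$.

\begin{proposition}\label{localfunctions}
Let $p$ be of the first kind and $\lambda=\lambda_p$. One can attach to each nondegenerate admissible $T$ over $\Z_p$ an element $W_p(T)\in\sigma_p(D_T)$ in such a way that the following hold.
\begin{enumerate}
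\item $W_p(T[U])=W_p(T^*)=W_p(T)$ for $U\in\cU^1(\Z_p)$.
\item For each $S$ there is a vector $\lambda^S$ of index $S$ in $\sigma_p$ with $W_p(T)=\lambda^S_\mu(D_T)$ for all $T$ extending $S$.
\item If $p\mid N$ and $B$ is invertible, then $W_p(T)=\lambda_{r_T}(D_T)$.
\item If $p\nmid N$ and $\lambda_*=\sum_r\lambda_r$, then $W_p(T)=\sum_ip^{-i}\kappa(p^i;T)(\delta_{p^{-i}}\lambda_*)(D_T)$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $\sigma_p=\omega^-$, then $\sigma_p(D)$ is the space of odd functions on the square roots of $D$. We let $W_p(T)$ be the function
\begin{equation*}
w\mapsto c_0|w|\bigl(b^{(n)}(T,w)-b^{(n)}(T,-w)\bigr).
\end{equation*}
If $\sigma_p$ is a quotient of $I(x)$ as in Lemma \ref{firstkind}, let $E(D)\in\sigma_p(D)$ be the image of the element with $j_D=1$ and put
\begin{equation*}
W_p(T)=c_0\,b_p(T,p^{-n-1/2}x)E(D_T).
\end{equation*}
For any constant $c_0$, a) and b) follow from Lemma \ref{densities} and Proposition \ref{slices}.

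Let $p\mid N$ and let $B$ be invertible. By Lemma \ref{densities} c) and \eqref{jacquet}, the element $\delta_{\rho_T}W_p(T)$ is $c_0$ times a fixed generator of $\sigma_p(1)$. Here we use that $\prod_{i<n}(1-p^iX)\ne0$ for $|X|\le p^{-n}$. By \eqref{units} we have $\delta_{\rho_T}(\lambda_{r_T}(D_T))=\lambda_1(1)$. So c) holds for a suitable $c_0$.

Let $p\nmid N$. Proposition \ref{slices} for $S\cong\HH^{n-1}\perp\langle1\rangle$ gives a vector of index $1$ in $I(x)$ with Jacquet integrals $\gamma_D(x)x^j\Psi_j(x)$. It is nonzero, since $\gamma_D(x)\ne0$ for at least one of the signs $\chi=\pm1$. By Lemma \ref{firstkind}, $\lambda$ is $c_0$ times its image for some $c_0$. With $E'(D)=c_0\gamma_D(x)x^jE(D)$ we get
\begin{equation}\label{unramified}
\lambda_*(D)=\Psi_j(x)E'(D),\qquad \delta_{1/p}E'(D)=p^{1/2}E'(p^2D).
\end{equation}
Since $W_p(T)=\tilde F_p(T,x)E'(D_T)$, this gives d).
\end{proof}

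\section{A truncated lift}\label{sec5}
\begin{definition}
Let $p$ be of the second kind and $\lambda=\lambda_p$. If $B'$ is invertible over $\Z_p$ we put, with the notation of \eqref{splitting},
\begin{equation*}
W_p(T)=G_\lambda(\rho^2\alpha,\rho\beta,\gamma)=\delta_\rho^{-1}G_\lambda(\alpha,\beta,\gamma).
\end{equation*}
Otherwise we put $W_p(T)=0$. We also put $W^0_p(T)=\lambda_{r_T}(D_T)$ if $B$ is invertible and $W_p^0(T)=0$ otherwise.
\end{definition}

The two functions agree where both $B$ and $B'$ are invertible. All our local functions are extended by zero to matrices which are not admissible.

\begin{lemma}\label{secondkind}
The function $W_p$ has property b) of Proposition \ref{localfunctions}. It is invariant under $T\mapsto T^*$, under the matrices $U$ of the type occurring in Lemma \ref{indices} c), and under all $U\in SL_m(\Z_p)$ with $U\equiv1\bmod 4pN$.
\end{lemma}
\begin{proof}
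The matrix $S$ determines $B'$. If $B'$ is invertible, then $S\cong\HH^{n-1}\perp\langle N\gamma\rangle$ and $a_S=-4N\gamma\rho^2$. The module $\cS_S$ is identified with $\cS_{N\gamma}$ by $\mu\mapsto\rho\beta$, and we take $\lambda^S=\lambda|V_\gamma$. Passing to $T^*$ exchanges $\alpha$ and $\gamma$ and preserves $\beta,\rho$. The matrices from Lemma \ref{indices} c) do not change \eqref{splitting}.

For the last assertion we may hence assume $T=T_0\perp T_1$ with $T_1=[\alpha,\beta,N\gamma]$. Let $T_2$ be the binary form attached to $T[U]$. Then $(2T_2)^{-1}$ is the block of $(2T[U])^{-1}$ belonging to $e_n,e'_n$. Since $2T_0$ is unimodular, this block equals $(2T_1[U_1])^{-1}+Y$ with $U_1\equiv1$ and $Y\equiv0\bmod 4pN$. It follows that $2T_2\equiv2T_1\bmod 4p^{j+1}N$, where $p^j$ is the greatest common divisor of $\alpha,\beta,\gamma$. Thus $j$ and the class of $\rho\beta$ modulo $2Np^j$ are unchanged. Together with $D_T$ they determine $W_p(T)$.
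\end{proof}

The group $Sp_m$ of the finite adeles acts smoothly on the space of all modular forms of weight $k+n$ for congruence subgroups, a rational matrix $g$ acting by $F\mapsto F|g^{-1}$. We denote by $K'_p\subseteq K_p$ the local paramodular group of degree $2$ acting on the span of $e_n,e'_n,f_n,g_n$.

\begin{proposition}\label{truncated}
The series
\begin{equation*}
F_W(Z)=\sum_{T>0}c_{D_T}\bigl(\otimes_pW_p(T)\bigr)e(\tr(TZ))
\end{equation*}
is a modular form of weight $k+n$ for some congruence subgroup. It is fixed by $K_p$ if $p$ is of the first kind and by $K'_p$ if $p$ is of the second kind.
\end{proposition}
\begin{proof}
Each $W_p(T)$ is a linear combination of elements $(\delta_{p^{-i}}v)(D_T)$ with $0\le2i\le v_p(D_T)$. Here $v=\lambda_*$ for $p\nmid N$, and $v$ lies in a fixed finite set for $p\mid N$. (At a prime $p\mid N$ of the first kind take a vector with $v(D)=E(D)$ for $v_p(D)=0,1$, or an odd function with values $\pm1$ on $\Z_p^\times$.) By Lemma \ref{densities} a) and \eqref{globaltorus} the coefficients of $F_W$ are therefore bounded by a constant times a power of $|D_T|$, and the series converges.

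For fixed $S$ the subseries over the $T$ extending $S$ is of the form \eqref{jacobi}. This follows from property b) of the $W_p$, where $\lambda^S=\lambda_p$ for almost all $p$ by d). Hence $F_W$ is invariant under $\Delta_0$. The map $T\mapsto T^*$ is induced by the real matrix with $e_i\mapsto N^{-1/2}e'_i$, $e'_i\mapsto N^{1/2}e_i$. This matrix fixes $F_W$ up to sign and conjugates $\Delta_0$ into $\Delta_1$. So, as in \cite{gritsenko}, the series is also invariant under $\Delta_1$.

Moreover, $F_W$ is invariant under the translations in $\Gamma_N$ and under a congruence subgroup of $SL_m(\Z)$. Conjugating the lower unipotent elements of $\Delta_0$ by the latter, we see that the stabilizer of $F_W$ in $Sp_m(\Z)$ meets every root group nontrivially. Such a subgroup has finite index \cite{tits} and hence is a congruence subgroup \cite{bms}.

By approximation with rational matrices, a translation by $X$ over $\Q_p$ and a matrix $U\in SL_m(\Q_p)$ act on $F_W$ by replacing $W_p(T)$ with
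\begin{equation}\label{localaction}
\psi(\tr(TX))W_p(T)\qquad\text{and}\qquad W_p(T[U])
\end{equation}
respectively, the other factors being unchanged. The $p$-adic closures of $\Delta_0,\Delta_1$ fix $F_W$ as well. The last assertion now follows from \eqref{generators}, used in degree $2n$ and in degree $2$.
\end{proof}

Let $F^0$ be the series obtained from $F_W$ by using $W_q^0$ instead of $W_q$ at all primes $q$ of the second kind. Let $F^{(p)}$ be obtained by doing so only for $q\ne p$. The part of $W_q$ on which $B$ has a given reduction modulo $q$ is cut out by an average of translations. The function $W_q^0$ is a finite sum of $\cU^1(\Z_q)$-translates of such parts. By \eqref{localaction}, $F^0$ and $F^{(p)}$ are therefore modular forms fixed by the $K_q$ of the first kind, and $F^{(p)}$ is fixed by $K'_p$.

\section{Extension to the full paramodular group}\label{sec6}
In this section $n\ge2$ and $p$ is a fixed prime of the second kind, so that $p^2\mid N$. All lattices and groups are taken over $\Z_p$. We abbreviate $K=K_p$, $K'=K'_p$, $F=F^0$, $F'=F^{(p)}$, and write $P$ for the Siegel parabolic subgroup.

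Let $K^+$ be the stabilizer of $\Lambda^+=\Lambda_0\perp p^{-1}\Lambda_1$ and let $K^-$ be the kernel of its action on $\Lambda^+/p\Lambda^+$. With $\Lambda^\#$ denoting the dual lattice we have $\Lambda^+=\Lambda^\#\cap p^{-1}\Lambda$ and $p\Lambda^+\subseteq\Lambda\subseteq\Lambda^+$. Hence $K^-\subseteq K\subseteq K^+$. An element of $K$ maps $\Lambda_1$ into $N\Lambda^\#=N\Lambda_0+\Lambda_1$, so it preserves both summands of $\Lambda^+/p\Lambda^+$. This gives
\begin{equation*}
H:=K/K^-=H_0\times H_1,\qquad H_i=Sp(\bar\Lambda_i),\quad\bar\Lambda_i=\Lambda_i/p\Lambda_i,
\end{equation*}
where the form on $\Lambda_1$ is divided by $N$. The image of $K\cap P$ in $H$ is the product $P_0\times P_1$ of the Siegel parabolic subgroups. The image of $K'$ is $\bar\Delta_0\times\bar\Delta_1\cong SL_2(\F_p)^2$.

For $u\in\Lambda_0$, $v\in\Lambda_1$ we define $t(u,v)\in K^+$ by
\begin{equation*}
t(u,v)z=z+p^{-1}(\langle z,u\rangle v+\langle z,v\rangle u).
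\end{equation*}
For $B\in M_n(\F_p)$ we write $F_B$ for the subseries of $F$ over the $T$ with this block modulo $p$, and similarly for other forms. The $t(e_i,e'_j)$ are translations. They act on $F_B$ by $\zeta^{B_{ij}}$, with a fixed primitive $p$-th root of unity $\zeta$. By construction $F_B=0$ for singular $B$, and
\begin{equation}\label{agree}
F_B=F'_B\quad\text{if $B$ and $B'$ are invertible.}
\end{equation}

\begin{lemma}\label{invariance}
\begin{enumerate}
\item $F$ is fixed by $K\cap P$.
\item Let $Y\in M_n(\Z_p)$. If ${}^tYB$ is alternating modulo $p$, then $F_B$ is fixed by $U=\mat{1}{NY/p}01$. If $BY$ is alternating modulo $p$, then $F_B$ is fixed by $U=\mat10{Y/p}1$.
\item Each $F_B$ is fixed by $K^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{indices} a) the translations in $K$ and the group $\cU^1(\Z_p)$ fix $F$ and permute the $F_B$ in the natural way. A diagonal matrix multiplying $e_n$ by a unit lies in $K'$. By \eqref{agree} it permutes in the natural way those $F_B$ for which $B'$ is invertible. Since it normalizes $\cU^1(\Z_p)$ and every $F_B$ is a $\cU^1(\Z_p)$-translate of one of these, a) follows.

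For the first matrix in b), the hypothesis and $p^2\mid N$ show that $T\mapsto T[U]$ permutes the admissible matrices with given $B$ modulo $p$. It preserves $D_T$. By Lemma \ref{indices} a) for the level $N/p$ it also preserves $r_T$ modulo $2N/p$, and hence the root $\rho_T$. So it preserves $W_p^0(T)$. The second case follows by passing to $T^*$.

For c) let $R$ be the unipotent radical of the stabilizer of the span of the $e_i,e'_i$ with $i<n$. Let $Q$ be the product of $R$ with the symplectic group of the span of $e_n,e'_n,f_n,g_n$. The group $K\cap Q=K'(K\cap R)$ fixes $F'$ by Lemma \ref{secondkind} and Proposition \ref{truncated}. Its subgroup $K^-\cap Q$ is normalized by all $t(e_i,e'_j)$, so it fixes each $F'_B$. By \eqref{agree} the group $K^-\cap K'$ fixes $F_B$ whenever $(B^{-1})_{nn}\ne0$.

We conjugate this statement by block diagonal matrices, using a). We find that $F_B$ is fixed by
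\begin{equation*}
z\mapsto z+p\langle z,u\rangle u,\qquad z\mapsto z+pN^{-1}\langle z,v\rangle v,\qquad t(u,v)^p
\end{equation*}
for all $u=\sum u_if_i$, $v=\sum v_jg_j$ with $\sum v_j(B^{-1})_{ji}u_i\ne0$ in $\F_p$. Every primitive $u$ and every primitive $v$ occurs here. The matrices $(u_iv_j)$ span $M_n(\F_p)$; for $B=1$, to which one can reduce, they include the $E_{ii}$ and the $E_{ii}+E_{ij}$ with $i\neq j$. So these elements topologically generate the intersection of $K^-$ with the unipotent radical opposite to $P$. The group $K^-\cap P$ fixes $F_B$ by a), and the Iwahori factorization of $K^-$ gives c).
\end{proof}

We replace $F'$ by its average over $K^-$. Since $K^-$ is normal in $K^+$, this averaging commutes with $K^+$. It therefore preserves \eqref{agree} and the invariance of $F'$ under $K\cap Q$.

\begin{theorem}\label{extensiontheorem}
There is a linear combination $\hat F$ of $K^+$-translates of $F$ which is fixed by $K$ and satisfies $\hat F_B=F_B$ for all invertible $B$.
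\end{theorem}
\begin{proof}
We denote by $GL_n^\Delta$ the stabilizer of $B=1$ in the Levi factor $GL_n(\F_p)\times GL_n(\F_p)$ of $P_0\times P_1$.

\medskip
\emph{The case $p^3\mid N$.} Modulo $K^-$ the element $t(u,v)$ is additive in $u$ and in $v$. These elements generate an abelian group which is normalized by $H$. A form fixed by $K^-$ therefore splits into components indexed by the bilinear forms $\theta$ on $\bar\Lambda_0\times\bar\Lambda_1$, with $t(u,v)$ acting on the component $F_\theta$ by $\zeta^{\theta(u,v)}$. The group $H$ permutes these eigenspaces. We write $\theta=\mat{B}{B_1}{B_2}{B_3}$ with respect to the bases $e_i,f_i$ and $e'_j,g_j$.

Assume $F_\theta\ne0$. Then $B$ is invertible. By Lemma \ref{invariance} b) the matrices $B^{-1}B_1$ and $B_2B^{-1}$ are orthogonal to all alternating matrices under the trace form, so they are symmetric. An element of $P_0\times P_1$ therefore transforms $\theta$ into a matrix $\mat100{B_3}$, and we assume that $\theta$ has this shape.

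There is $h\in\bar\Delta_0$ which adds the row of $f_n$ to the row of $e_n$. The form $h\theta$ still has $B=1$. Since $h$ fixes $F'$, we get from \eqref{agree} that $F_{h\theta}=hF_\theta\ne0$. The block $B_1$ of $h\theta$ is hence symmetric. Its last row is the last row of $B_3$ and its other rows are zero, so the last row of $B_3$ vanishes off the diagonal. The same holds for all conjugates of $B_3$ by $GL_n^\Delta$, and it follows that $B_3$ is scalar. Thus $F$ is supported on the $P_0\times P_1$-orbits of the forms $\theta_s=\mat100{s1_n}$ with $s\in\F_p$.

We claim that the stabilizer $H(s)$ of $\theta_s$ in $H$ fixes $F_{\theta_s}$. For $s\ne0$ the form $\theta_s$ defines a similitude $\bar\Lambda_0\to\bar\Lambda_1$, and $H(s)$ is the corresponding diagonal copy of $H_0$. For $s=0$ the group $H(s)$ is the product of $GL_n^\Delta$ with the unipotent radicals opposite to $P_0$ and $P_1$. In both cases it is generated by $GL_n^\Delta$ and by its intersection with $\bar\Delta_0\times\bar\Delta_1$. The first of these groups fixes $F_{\theta_s}$ by Lemma \ref{invariance} a). The second fixes $F'_{\theta_s}=F_{\theta_s}$. We can therefore form
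\begin{equation*}
\hat F=\sum_{s\in\F_p}\ \sum_{h\in H/H(s)}hF_{\theta_s},
\end{equation*}
which is fixed by $K$.

Let $\mathcal J=\mat0{1_n}{-1_n}0$. Each $\theta$ in the $H$-orbit of $\theta_s$ satisfies $\theta\mathcal J\,{}^t\theta={}^t\theta\mathcal J\theta=s\mathcal J$. In particular these orbits are distinct. If such a $\theta$ has invertible $B$, the same equations show that $B^{-1}B_1$ and $B_2B^{-1}$ are symmetric, and then that $\theta$ lies in the $P_0\times P_1$-orbit of $\theta_s$. Hence $\hat F_B=F_B$ for invertible $B$.

\medskip
\emph{The case $v_p(N)=2$.} Now $\Lambda^+$ is unimodular, $K^+/K^-=Sp_{2n}(\F_p)$, and the $t(u,v)$ no longer commute. Let $E\subseteq\bar\Lambda_0$ be the span of the $e_i$ and let $N_0$ be the unipotent radical of $P_0$. Together with $N_0$, the $t(u,v)$ with $u\in E$ generate the unipotent radical of the stabilizer of $E$ in $Sp_{2n}(\F_p)$. The quotient of this radical by $N_0$ is $E\otimes\bar\Lambda_1$. A form fixed by $K^-$ and $N_0$, such as $F$ or $F'$, therefore splits into components indexed by the bilinear forms $\eta=(B,B_1)$ on $E\times\bar\Lambda_1$.

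We call $\eta$ Lagrangian if it maps $E$ isomorphically onto a maximal totally isotropic subspace of the dual of $\bar\Lambda_1$. The group $H_1$ is transitive on the Lagrangian $\eta$, and $P_1$ is transitive on those with invertible $B$. If $F_\eta\ne0$, then $B$ is invertible and $B^{-1}B_1$ is symmetric by Lemma \ref{invariance} b), so $\eta$ is Lagrangian.

The stabilizer $N_1^-$ of $\eta_0=(1,0)$ in $H_1$ is the unipotent radical opposite to $P_1$. It is generated by the $GL_n^\Delta$-conjugates of its intersection with $\bar\Delta_1$, so it fixes $F_{\eta_0}=F'_{\eta_0}$. We put
\begin{equation*}
\hat F=\sum_{h\in H_1/N_1^-}hF_{\eta_0}.
\end{equation*}
This form is supported on Lagrangian $\eta$, and $\hat F_\eta=F_\eta$ whenever $B$ is invertible. It is fixed by $H_1$, $N_0$ and $GL_n^\Delta$, hence by $P_0\times H_1$. Since $P_0$ and $\bar\Delta_0$ generate $H_0$, it remains to prove invariance under $\bar\Delta_0$.

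Let $\Pi$ be the projection onto the sum of the components with $\eta(e_i,\cdot)=\eta_0(e_i,\cdot)$ for all $i<n$. It is a weighted average over the group generated by the $t(e_i,v)$ with $i<n$, so it commutes with $\bar\Delta_0$. The form $\hat F$ is a sum of $H_1$-translates of $\Pi\hat F$, and $\bar\Delta_0$ commutes with $H_1$ and fixes $F'$. It is therefore enough to show
\begin{equation*}
\Pi\hat F=\Pi F'.
\end{equation*}
Both sides are fixed by $\bar\Delta_1$ and by the elements of $P_0$ which add a combination of $e_1,\dots,e_{n-1}$ to $e_n$. We compare their components at a given $\eta$.

Suppose first that $\eta(e_n,\cdot)$ is nonzero on the span of $e'_n,g_n$. Using $\bar\Delta_1$ we may assume $\eta(e_n,e'_n)\ne0$. Then $B$ and $B'$ are invertible, and both components are equal to $F_\eta$.

Otherwise we may assume, after changing $e_n$ as above, that $B=\diag(1_{n-1},0)$ and $\eta(e_n,g_n)=0$. If $\eta$ were Lagrangian, isotropy would force $\eta(e_n,g_i)=0$ for $i<n$ and thus $\eta(e_n,\cdot)=0$, which is impossible. So $\hat F_\eta=0$.

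To see that $F'_\eta=0$ as well, note that $t(e_n,g_n)$ is the matrix $U$ with $e'_n\mapsto e'_n+(N/p)e_n$. It permutes the admissible $T$ with $B\equiv\diag(1_{n-1},0)\bmod p$. For these $T$ one has $p\mid\beta$ in \eqref{splitting}. The power $U^y$ leaves $T_0$ unchanged and transforms the binary form as in Lemma \ref{vanishing}. That lemma gives $\sum_{y=0}^{p-1}t(e_n,g_n)^yF'_B=0$, before and hence also after averaging over $K^-$. Since $t(e_n,g_n)$ fixes $F'_\eta$, we obtain $F'_\eta=0$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The proof is valid for $p=2$ and needs no classification of the $\sigma_p$ of the second kind.
\item The decomposition along a unipotent radical in the second case is modelled on the treatment of periods over $Sp_n\times Sp_n$ by Ginzburg, Rallis and Soudry \cite{grs}.
\end{enumerate}
\end{remark}

\section{The lift for arbitrary level}\label{sec7}
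\subsection{Existence and Hecke eigenvalues}
We write $S_{k+n}(\Gamma_N)$ for the space of cusp forms and $a_F(T)$ for the Fourier coefficients of $F$. Let $T>0$ be admissible with $D_T$ prime to $N$, and write $D_T=d_T\ff_T^2$ with $d_T$ a fundamental discriminant or $1$. For $a\mid\ff_T$ we denote by $r_T/a$ the unique class $r$ modulo $2N$ with $ar\equiv r_T\bmod2N$ and $r^2\equiv D_T/a^2\bmod4N$.

\begin{theorem}[Gritsenko's lift in degree $2n$]\label{main}
For all $n,k,N\ge1$ there is a linear map $\cL:J_N\to S_{k+n}(\Gamma_N)$ such that $F=\cL(\phi)$ satisfies
\begin{equation}\label{formula}
a_F(T)=\sum_{a\mid\ff_T}a^{k-1}\kappa(a;T)\,c\Bigl(\frac{D_T}{a^2},\frac{r_T}a\Bigr)
\end{equation}
for all admissible $T>0$ with $D_T$ prime to $N$.

Assume that $\phi$ is a Hecke eigenform with the same eigenvalues as the elliptic cusp form $f$ of weight $2k$, and that $F\ne0$. Then $F$ is an eigenform of the Hecke operators of $Sp_{2n}$ at all $p\nmid N$. Up to the Euler factors at the $p\mid N$ its standard $L$-function is
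\begin{equation*}
\zeta(s)\prod_{i=1}^{2n}L(f,s+k+n-i).
\end{equation*}
\end{theorem}
\begin{proof}
Let first $\phi$ be a pure tensor. By Proposition \ref{localfunctions} c), d), together with \eqref{globaltorus} and \eqref{units}, the form $F^0$ satisfies \eqref{formula}. For $n=1$ so does $F_W$, which is then already invariant under $\Gamma_N$. For $n\ge2$ and $p$ of the second kind, Theorem \ref{extensiontheorem} gives an element $A_p$ of the group algebra of $Sp_m(\Q_p)$ such that $A_pF^0$ is fixed by $K_p$ and $\Pi_pA_pF^0=F^0$. Here $\Pi_p$ is the combination of translations at $p$ which selects the $T$ with $p\nmid\det B$. Operators at different primes commute. Hence $F=(\prod_pA_p)F^0$ is a modular form for $\Gamma_N$ and satisfies \eqref{formula}.

We show that $F$ can be chosen to be a cuspidal eigenform. If the right hand side of \eqref{formula} is always zero we take $F=0$, so assume that it is not. For $p\nmid N$ let $x_p$ be the parameter from Lemma \ref{firstkind}. That lemma shows that $\phi$ is an eigenform of $T_p$. From \eqref{unramified} and \eqref{globaltorus} we obtain, for fundamental $d$ prime to $N$,
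\begin{equation*}
c(p^2d,pr)+\Bigl(\frac dp\Bigr)p^{k-1}c(d,r)=p^{k-1/2}(x_p+x_p^{-1})c(d,r),
\end{equation*}
so the eigenvalue is $p^{k-1/2}(x_p+x_p^{-1})$. By the Shimura correspondence \cite{waldspurger} and Deligne's theorem \cite{deligne} we have $|x_p|=1$ for almost all $p$. In the same way \eqref{formula} becomes
\begin{equation*}
a_F(T)=c(d_T,r_T/\ff_T)\,\ff_T^{k-1/2}\prod_{p\mid\ff_T}\tilde F_p(T,x_p).
\end{equation*}

The Hecke operators at $p\nmid N$ have coset representatives in $P(\Z[1/p])$ with lower triangular $U$ of positive determinant, and these lie in $K_q$ for all $q\ne p$. They act on the coefficients with $D_T$ prime to $N$ by the same formulas as in level $1$. Replacing $T$ by such a $T[U]$ changes only the factor $p^{v_p(\ff_T)(k-1/2)}\tilde F_p(T,x_p)$ of our product. By \cite[\S11]{ikeda} this factor is an eigenfunction with Satake parameters
\begin{equation}\label{satake}
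x_p\,p^{i-n-1/2}\qquad(1\le i\le2n).
\end{equation}
Indeed, after division by $\det(T)^{(k+n)/2}$ this is an identity of Laurent polynomials in $x_p$ which does not involve $k$, and the Siegel Eisenstein series verify it for infinitely many values of $x_p$. We can therefore replace $F$ by its projection to the generalized eigenspace belonging to \eqref{satake} without affecting \eqref{formula}.

This generalized eigenspace consists of cusp forms. Otherwise Siegel's operator at some cusp would be nonzero on it. For primes $p$ congruent to $1$ modulo a sufficiently divisible integer, Zharkovskaya's commutation relation \cite{andrianov} would then show that one of the Satake parameters is $p^{\pm(k-n)}$. This is incompatible with \eqref{satake} and $|x_p|=1$. The Hecke operators are selfadjoint on cusp forms, so $F$ is an eigenform, and \eqref{satake} gives its standard $L$-function.

By linearity, for every $\phi\in J_N$ there is a cusp form satisfying \eqref{formula}. Let $S'$ be the space of cusp forms whose coefficients vanish at all $T$ with $D_T$ prime to $N$. We define $\cL(\phi)$ to be the unique solution of \eqref{formula} in the orthogonal complement of $S'$. Since $S'$ is stable under the Hecke operators, $\cL$ has the asserted properties.
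\end{proof}

\subsection{Nonvanishing}
\begin{lemma}\label{existenceT}
Let $D$ be a nonsquare integer prime to $N$ with $\epsilon D>0$ and $D\equiv r^2\bmod4N$. Then there is an admissible $T>0$ with $D_T=D$ and $r_T=r$.
\end{lemma}
\begin{proof}
Write $D=d\ff^2$ with $d\ne1$ fundamental and choose a prime $q\mid d$. Both Hasse invariants are possible at $q$ for spaces of discriminant $d$. So there is a positive definite space of dimension $2n$ and discriminant $d$ which at all primes other than $q$ is the sum of $\HH^{n-1}$ and the norm form of $\Q(\sqrt d)$. A maximal lattice on it has discriminant $d$, and a sublattice of index $\ff$ has discriminant $D$.

At each $p\mid N$ this sublattice is isometric to $\HH^n$. By strong approximation for $SL_m$ it has a basis which is close at each such $p$ to a basis $e_i,e'_i$ consisting of mutually orthogonal pairs of isotropic vectors. The Gram matrix $T$ is then admissible. Replacing $(e_1,e'_1)$ by $(e'_1,-e_1)$ at one prime changes the sign of $r_T$ there. Any two solutions of $r^2\equiv D\bmod4N$ differ modulo $2N$ by such signs.
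\end{proof}

\begin{proposition}\label{kernel}
The kernel of $\cL$ is $\sum_{p^2\mid N}J_{N/p^2}|U_p$.
\end{proposition}
\begin{proof}
We show first that $\cL(\phi)=0$ if and only if $h_r=0$ for all $r$ prime to $N$. One direction is clear from the definition of $\cL$. Assume $h_r\ne0$ for some $r$ prime to $N$. By a theorem of Vign\'eras \cite{vigneras}, a modular form whose coefficients are supported on one square class is a combination of unary theta series. Hence $c(D,r)\ne0$ for some nonsquare $D$. We choose such a pair $(D,r)$ with $|D|$ minimal and take $T$ from Lemma \ref{existenceT}. Then \eqref{formula} gives $a_F(T)=c(D,r)\ne0$.

For holomorphic Jacobi forms the assertion now follows from a lemma of Skoruppa and Zagier \cite{skoruppa_zagier}. The following local argument covers both cases. Let $p\mid N$ and let $\lambda$ be a vector of index $N$ with $\lambda_r=0$ for all units $r$. The orthogonal complement of its kernel in $\cS_N$ is a $\tilde K(4N)$-stable space of functions supported on $p\Z_p$. Applying the Fourier transform, we see that these functions have period $2N/p$.

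If $p^2\mid N$, they lie in $\delta_p^{-1}\cS_{N/p^2}$. Then $\lambda_s=p^{-1}\delta_p^{-1}(\lambda|u)_{s/p}$ for $p\mid s$, which means that $\lambda$ is in the image of $U_p$. If $v_p(N)=1$, the only candidates are the multiples of the characteristic function of $2\Z_2$ for $p=2$. This function is not an eigenfunction of ${\bf n}(1/8)$, so $\lambda=0$. Decomposing $J_N$ into tensor products of local spaces gives the assertion.
\end{proof}

\begin{corollary}\label{dimension}
One has $\dim S_{k+n}(\Gamma_N)\ge\dim J_N$.
\end{corollary}
\begin{proof}
Proposition \ref{kernel} and induction give $\dim J_N\le\sum_{t^2\mid N}\dim\cL(J_{N/t^2})$. For $F\in\cL(J_{N/t^2})$ the form $F(Z[\diag(1_n,t1_n)])$ belongs to the stabilizer of $\Lambda^\#\cap t^{-1}\Lambda$ and hence to $\Gamma_N$. Its Fourier indices have a block $B$ divisible by $t$. If $F\ne0$, it has a nonzero coefficient at which $B/t$ is invertible modulo $N/t^2$. Such a $B$ is not divisible by any $t'>t$ with $t'^2\mid N$. So the spaces obtained for the various $t$ are linearly independent.
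\end{proof}

\subsection{Lifts of elliptic newforms}
Let $f$ be a newform of weight $2k$ for $\Gamma_0(N)$ whose $L$-function has sign $(-1)^n$. By the theorems of Skoruppa and Zagier \cite{skoruppa_zagier} for odd $n$ and of Skoruppa \cite{skoruppa,skoruppa_explicit} for even $n$, the eigenvalues of $f$ occur in $J_N$, and they do not occur in $J_M$ for a proper divisor $M$ of $N$. Theorem \ref{main} and Proposition \ref{kernel} therefore give

\begin{theorem}[Paramodular lifts of newforms]
Let $f$ be a newform of weight $2k$ and arbitrary level $N$ with trivial character and sign $(-1)^n$. Then there is a nonzero cusp form of degree $2n$ and weight $k+n$ for the paramodular group of matrix level $\diag(1_n,N1_n)$ which is a Hecke eigenform away from $N$ and has there the standard $L$-function $\zeta(s)\prod_{i=1}^{2n}L(f,s+k+n-i)$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If $N$ is square free, all primes are of the first kind. The form $F_W$ is then itself paramodular, and all its coefficients are given by the densities of Section \ref{sec4}.
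\item The newform $\eta(2\tau)^{12}$ of weight $6$ and level $4$ has sign $+1$ and is supercuspidal at $2$. It lifts to a cusp form of weight $5$ for the paramodular group of type $(1,1,4,4)$.
\item For $k=n+1$ the lifts define square integrable holomorphic differential forms of top degree, and such forms extend to every smooth projective model. By Corollary \ref{dimension} the geometric genus of the moduli space of abelian varieties of dimension $2n$ with a polarization of type $(1,\dots,1,N,\dots,N)$, with $n$ entries $N$, is at least the dimension of $J_N$ in this weight.
\end{enumerate}
\end{remark}

\end{document}
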